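\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ainf}{A_\infty}
\newcommand{\MAlg}{\mathcal A_-}
\newcommand{\UAlg}{\mathcal A_-^0}
\newcommand{\kk}{\Bbbk}
\newcommand{\Id}{\mathrm{id}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[A short route to the torus algebra]{A short route to the bordered $\mathit{HF}^-$ algebra of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
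  Lipshitz, Ozsv\'ath, and Thurston constructed a weighted
  $\Ainf$-algebra for the torus by counting planar graphs, and
  characterized it up to isomorphism. We give short proofs of both
  results, over $\FF_2$ and over $\ZZ$. The structure relations follow
  from one bijection, cutting an edge, because their lowest-order
  failure would be a Hochschild cocycle. Uniqueness follows from a
  resolution of the underlying associative algebra and a comparison of
  degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The torus algebra is built in three stages:
\begin{itemize}
\item $A$, an associative algebra spanned by two idempotents and by the
  chords on a circle with four marked points. (In~\cite{LOT} it is
  called $\mathcal A_-^{0,\mathrm{as}}$.)
\item $\UAlg$, an $\Ainf$-structure on $A[U]$ whose higher operations
  count labelled $4$-valent planar trees.
\item $\MAlg$, a curved deformation of $\UAlg$ in a formal parameter
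  $t$, or \emph{weighted} $\Ainf$-algebra. Its operations also count
  graphs with cycles.
\end{itemize}
Lipshitz, Ozsv\'ath, and Thurston introduced these algebras
in~\cite{LOT}, as the foundation for bordered $\mathit{HF}^-$ with
torus boundary~\cite{LOTmod}. Their main result has two halves. The
first is existence: the graph counts satisfy the weighted $\Ainf$
relations and respect a certain non-commutative grading. The second is
uniqueness: among graded deformations, $\UAlg$ is determined by two
values of $\mu_4$, and $\MAlg$ is then determined by its curvature. We
reprove both halves, with the original hypotheses and with either
$\FF_2$ or $\ZZ$ coefficients. See Theorems~\ref{thm:exist}
and~\ref{thm:graded} for the first, and Theorems~\ref{thm:unique0}
and~\ref{thm:unique} for the second.

The verification of the relations in~\cite[Section 3.3]{LOT} sorts the
terms into more than forty types and cancels them by four different
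correspondences. We need just the simplest part of one of these:
cutting an edge of a centered graph. It proves the relation whenever
two consecutive inputs have non-zero product. Our main observation is
that the other relations then come almost for free. If one of them
failed, the lowest-order error would be a Hochschild cocycle. The
cocycle condition lets us shorten the inputs until they are
$\rho_i,\rho_{i-1},\rho_{i-2},\dots$, and for such inputs the relation
just expresses the cyclic symmetry of the count.

For uniqueness, \cite[Section 5]{LOT} develops two obstruction
theories, computes the completed cobar algebras of $A$ and of $\UAlg$,
and passes to Hochschild cohomology by spectral sequences. We instead
filter by arity and weight simultaneously. The only differential that
then appears is the Hochschild differential of an associative algebra.
Moreover, in the weighted case, the small cochain groups that could
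distinguish two deformations are all zero.

Several ingredients are borrowed. Cutting an edge is the ``pushing
out'' move of~\cite{LOT}. It also appears in Bocklandt and van de
Kreeke's construction of curved deformations of gentle algebras of
surfaces over $\mathbb C$~\cite{BK}, which builds
on~\cite{Bocklandt,HKK}, and it is of the same kind as Tutte's
recursion for planar maps~\cite{Tutte}. Ozsv\'ath and Szab\'o express
the operations of a related algebra through centered
graphs~\cite{OS}, as we do; their verification of the relations
follows~\cite{LOT}. The identity that makes the error a cocycle is
Gerstenhaber's~\cite{Gerstenhaber}. Testing an equation only on
overlaps of relations is the principle of the diamond
lemma~\cite{Bergman}; see~\cite{BW,DT} for its connection with
deformation theory. We have not seen this reduction applied to the
graph counts before. Finally, Bardzell's resolution~\cite{Bardzell} is
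used to study $\Ainf$-structures on gentle algebras
in~\cite{Bocklandt,BK}, and our degree computations are condensed
forms of those in~\cite[Section 5]{LOT}. From~\cite{LOT} we assume
only the definitions. We do not revisit its application of uniqueness
to the wrapped Fukaya category.

Section~\ref{sec:weighted} fixes conventions. Section~\ref{sec:graphs}
recalls the operations and proves the relations, and
Section~\ref{sec:gradings} treats the grading. The two uniqueness
theorems are proved in Section~\ref{sec:unique}.

\section{Weighted \texorpdfstring{$\Ainf$}{A-infinity}-algebras and Hochschild cochains}
\label{sec:weighted}

\subsection{Definitions and a basic identity}
Let $R$ be $\ZZ$ or $\FF_2$, and let $B$ be an associative $R$-algebra
containing $\kk=R\iota_0\oplus R\iota_1$, where $\iota_0,\iota_1$ are
orthogonal idempotents with sum $1$. Unmarked tensor products are over
$\kk$. A \emph{cochain of arity $n$} is a $\kk$-bimodule map
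$B^{\otimes n}\to B$. It is \emph{normalized} if it vanishes whenever
an input lies in $\kk$. For $f$ of arity $n$ and $g$ of arity $s$, set
\[
  f\star g=\sum_{r=0}^{n-1}(-1)^{r(s-1)}
  f\circ(\Id^{\otimes r}\otimes g\otimes\Id^{\otimes(n-1-r)}).
\]
Writing $\pi$ for the product of $B$, the Hochschild differential is
$\delta f=\pi\star f-(-1)^{n-1}f\star\pi$. Explicitly,
\begin{multline}\label{eq:delta}
  (-1)^{n-1}\delta f(a_1,\dots,a_{n+1})=a_1f(a_2,\dots,a_{n+1})\\
  +\sum_{j=1}^n(-1)^jf(\dots,a_ja_{j+1},\dots)
  +(-1)^{n+1}f(a_1,\dots,a_n)a_{n+1}.
\end{multline}
Normalized cochains are closed under $\delta$ and $\star$. We extend
both operations $t$-linearly to formal sums
$\sum_{n,w\geq0}t^wf_n^w$, in which $f_n^w$ has arity $n$ and is said
to have \emph{weight} $w$.

\begin{definition}
  A \emph{weighted $\Ainf$-structure} on $B$ is a sum
  $\mu=\sum t^w\mu_n^w$ with $\mu\star\mu=0$, where
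  $\mu_0^0=\mu_1^0=0$, $\mu_2^0=\pi$, and all other components are
  normalized. It is a \emph{weighted deformation} of its weight-zero
  part, which is an ordinary $\Ainf$-structure. A \emph{homomorphism}
  from $\mu$ to $\mu'$ is a sum $f=\sum t^wf_n^w$ with $f_0^0=0$ and
  \begin{equation}\label{eq:hom}
    \sum_{n,w}t^w(\mu')_n^w\circ f^{\otimes n}=f\star\mu.
  \end{equation}
\end{definition}

Over $\ZZ$ we follow~\cite[Section 7]{LOT} in giving all of $B$ even
parity. Thus operations have even arity and components of
homomorphisms have odd arity, and the signs above are the usual
ones. Over $\FF_2$ all arities are allowed.

\begin{lemma}[Gerstenhaber~\cite{Gerstenhaber}]\label{lem:bianchi}
  Any sum $\mu$ of cochains of even arity satisfies
  $(\mu\star\mu)\star\mu=\mu\star(\mu\star\mu)$.
\end{lemma}
\begin{proof}
  The terms with three nested copies of $\mu$ are the same on both
  sides. The left side also has terms in which two copies feed into
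  different inputs of a third. Each of these arises twice, according
  to which copy is inserted first. Inserting the left copy shifts the
  position of the right one by an odd number, so the two signs are
  opposite.
\end{proof}

\subsection{Gradings}\label{sec:grconv}
Suppose that $B$ has a grading $\gamma$ by a group $\Gamma$, with
$\kk$ in degree $1\in\Gamma$. For $z\in\Gamma$ central, a cochain $f$
has \emph{degree} $z$ if $f(a_1,\dots,a_n)$ has degree
$z\gamma(a_1)\cdots\gamma(a_n)$ for all homogeneous inputs. The
differential $\delta$ preserves degree. Given central elements
$\lambda$ and $\omega$ (written $\lambda_d$ and $\lambda_w$
in~\cite{LOT}), a structure $\mu$ is \emph{graded} if each $\mu_n^w$
has degree $\lambda^{n-2}\omega^w$. A homomorphism $f$ is graded if
each $f_n^w$ has degree $\lambda^{n-1}\omega^w$.

\section{Construction of the algebras from planar graphs}\label{sec:graphs}

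\subsection{The associative algebra}
Consider the quiver with vertices $\iota_0,\iota_1$ and arrows
$\rho_i$ from $\iota_{i-1}$ to $\iota_i$. Here subscripts of $\rho$
are read modulo $4$ and subscripts of $\iota$ modulo $2$. Let $A$ be
its path algebra over $R$, with paths written from left to right,
modulo the relations $\rho_i\rho_{i-1}=0$. From now on, $B=A[U]$.

The algebra $A$ has a basis consisting of $\iota_0$, $\iota_1$, and
the \emph{chords} $\rho_i\rho_{i+1}\cdots\rho_j$ of positive length.
We write $|a|$ for the length of a basis element. Let $W_i$ be the
chord of length $4$ that starts with $\rho_i$. The element
$W=W_1+W_2+W_3+W_4$ is central.

A \emph{word} is a sequence of chords $(a_1,\dots,a_n)$ with
$a_1\otimes\dots\otimes a_n\neq0$. If $a_j$ ends with $\rho_i$, then
$a_{j+1}$ starts with $\rho_{i+1}$ or with $\rho_{i-1}$. In the first
case $a_ja_{j+1}\neq0$, and we call the pair an \emph{ascent}; in the
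second case $a_ja_{j+1}=0$. A word is \emph{descending} if it has the
form $(\rho_i,\rho_{i-1},\dots,\rho_{i-n+1})$.

\subsection{The operations}
The next two definitions restate those of~\cite[Section 3.2]{LOT}.

\begin{definition}
  A \emph{pattern} (a centered tiling pattern, in~\cite{LOT}) is a
  connected graph in the disk, up to isotopy, which meets the boundary
  exactly in its leaves and has one leaf chosen as the root. There is
  at least one internal vertex, and all internal vertices are
  $4$-valent. Each complementary region not meeting the boundary is
  bounded by an embedded $4$-cycle, called a \emph{short cycle}. The
  sectors at the internal vertices carry labels in $\ZZ/4$, subject to
  two rules:
  \begin{itemize}
  \item the label increases by one at each clockwise step around a
    vertex;
  \item the label on the right increases by one when we travel along an
    edge between internal vertices, in either direction.
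  \end{itemize}
\end{definition}

Since the graph is connected, its $n$ leaves divide the boundary into
arcs lying in $n$ different regions. Order these \emph{boundary
regions} counterclockwise from the root. Following the graph along the
$j$th region, from one leaf to the next, we pass sectors with
consecutive labels; these spell a chord $c_j$. We call
$(c_1,\dots,c_n)$ the \emph{word of the pattern}. The label drops by
one at each leaf. Hence the word has no ascent, and neither is
$(c_n,c_1)$ an ascent.

If there are $d$ internal vertices and $w$ short cycles, then the
Euler characteristic of the graph is $n/2-d=1-w$, and counting sectors
gives $4d=4w+\sum|c_j|$. Therefore
\begin{equation}\label{eq:euler}
  n=2(d-w)+2,\qquad \sum_j|c_j|=2n-4.
\end{equation}
In particular $n$ is even, $n\geq4$, and there are finitely many
patterns with given $n$ and $w$. Let
\[
  P(c_1,\dots,c_n)=\sum U^dt^w\in R[U][[t]],
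\]
summed over patterns with word $(c_1,\dots,c_n)$, and extend $P$
multilinearly. Moving the root shows that $P$ is invariant under
cyclic permutations.

\begin{definition}\label{def:ops}
  Let $m$ be the sum of the normalized, $U$-linear cochains given on
  words by
  \begin{equation}\label{eq:m}
    m(a_1,\dots,a_n)=\sum_{a_1=bc_1,\ a_n=c_nb'}
    P(c_1,a_2,\dots,a_{n-1},c_n)\,bb'\qquad(n\geq4).
  \end{equation}
  Here $c_1,c_n$ are chords, while $b,b'$ are chords or idempotents.
  The algebra $\MAlg$ is $B$ with the operations $\mu=\pi+tW+m$, where
  $W$ has arity $0$. Its weight-zero part is $\UAlg$.
\end{definition}

To compare with~\cite{LOT}, note that the terms of~\eqref{eq:m} with
$b$ and $b'$ idempotents count centered patterns. The terms in which
only $b$, or only $b'$, is a chord count the left- or right-extended
patterns of~\cite{LOT}; these are obtained by writing that chord along
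one side of the root edge. The terms in which both are chords vanish.
Indeed, if $P\neq0$ and $c_1$ starts with $\rho_i$, then $b$ ends with
$\rho_{i-1}$ and $b'$ starts with $\rho_{i+2}=\rho_{i-2}$.

Like $P$, the operation $m$ vanishes on every word with an ascent.

\subsection{Proof of the \texorpdfstring{$\Ainf$}{A-infinity} relations}
The following lemma is the only surgery on graphs that we will need.

\begin{lemma}\label{lem:cut}
  Let $(a_1,\dots,a_n)$ be a word with an ascent
  $(x,y)=(a_i,a_{i+1})$. Then
  \begin{equation}\label{eq:cut}
  \begin{split}
    P(a_1,\dots,xy,\dots,a_n)
    ={}&t\,P(a_1,\dots,x,W,y,\dots,a_n)\\
    &+\sum_{j>i+1}\ \sum_{a_j=pq}
      P(y,\dots,a_{j-1},p)\,P(a_1,\dots,x,q,a_{j+1},\dots,a_n)\\
    &+\sum_{j<i}\ \sum_{a_j=pq}
      P(q,a_{j+1},\dots,x)\,P(a_1,\dots,a_{j-1},p,y,\dots,a_n),
  \end{split}
  \end{equation}
  where $p$ and $q$ range over chords.
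\end{lemma}
\begin{proof}
  In a pattern counted on the left, let $e$ be the edge between the
  last sector of $x$ and the first sector of $y$. Cut $e$, and draw the
  two ends out to the boundary through the region of $xy$. The result
  depends on the region across $e$.

  If that region is bounded by a short cycle, it becomes a boundary
  region with four sectors. We obtain a pattern counted by the first
  term, with one fewer short cycle.

  Otherwise it is a boundary region. It is not the region of $xy$
  itself. For then a closed curve meeting the graph only in a point of
  $e$ would enclose a set of $4$-valent vertices with exactly one edge
  leaving it, which is impossible by parity. So it is the region of
  some $a_j$ with $j\neq i,i+1$, and $e$ determines a factorization
  $a_j=pq$. The cut separates the graph into two patterns. Root the one
  without the old root at its new leaf. This pair is counted by the
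  second or third term.

  Conversely, given a pattern or pair counted on the right, join the
  leaf after $x$ to the leaf before $y$. To see that this gives a
  pattern, assign compass directions to the half-edges at each internal
  vertex so that the sectors $1,2,3,4$ lie to the northwest, northeast,
  southeast, and southwest. The edge rule, on either side of an edge,
  says precisely that its two halves have opposite directions. It holds
  on one side of the new edge because $xy\neq0$, so it holds on both.

  In the case of the first term we have also closed up a region with
  four sectors, and must check that these lie at distinct vertices. A
  path that keeps a region on its right turns right at every vertex. So,
  in the pattern before joining, the unit steps around each short
  cycle add up to zero. Short cycles generate the first homology of the
  graph, so the steps define a map from the internal vertices to
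  $\ZZ^2$. The four vertices in question map to the four corners of a
  unit square, and hence are distinct.

  Cutting and joining are inverse to each other, and they match the
  powers of $U$ and $t$.
\end{proof}

\begin{example}
  Cutting the internal edge of a two-vertex pattern gives
  \[
    P(\rho_4\rho_1,\rho_4,\rho_3,\rho_2\rho_3,\rho_2,\rho_1)
    =P(\rho_1,\rho_4,\rho_3,\rho_2)\,P(\rho_4,\rho_3,\rho_2,\rho_1)=U^2.
  \]
\end{example}

Put $\nu=tW+m$. Since $\pi$ is associative, the error in the $\Ainf$
relations is
\[
  E=\mu\star\mu=\delta\nu+\nu\star\nu.
\]
It is normalized and $U$-linear, and has only components of odd arity.
Its component of arity $1$ vanishes because $W$ is central. So, in the
next two proofs, the number $n$ of inputs is odd and at least $3$.

\begin{lemma}\label{lem:ascent}
  The error $E$ vanishes on every word with an ascent.
\end{lemma}
\begin{proof}
  Let $(x,y)=(a_i,a_{i+1})$ be an ascent. Discarding the terms in which
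  it survives as an ascent among the inputs of a single $m$, we find
  \begin{equation}\label{eq:E}
  \begin{split}
    (-1)^{i-1}E(a_1,\dots,a_n)={}&m(\dots,xy,\dots)
      -[i=1]\,x\,m(y,\dots)-[i=n-1]\,m(\dots,x)\,y\\
    &-t\,m(\dots,x,W,y,\dots)\\
    &-\sum_{j>i+1}m(\dots,x,m(y,\dots,a_j),\dots)\\
    &-\sum_{j<i}m(\dots,m(a_j,\dots,x),y,\dots).
  \end{split}
  \end{equation}
  A bracket is $1$ if its condition holds and $0$ otherwise. The sign
  in the last line uses that the inner $m$ has even arity.

  Expand the inner operation $m(y,\dots,a_j)$ by~\eqref{eq:m}. A term
  in which $b$ is a chord makes an ascent with $x$, and a term in which
  $bb'$ is an idempotent is killed by normalization. So we may replace
  this operation by $\sum_{a_j=pq}P(y,\dots,a_{j-1},p)\,q$, with $p,q$
  chords. Symmetrically, we may replace $m(a_j,\dots,x)$ by
  $\sum_{a_j=pq}P(q,a_{j+1},\dots,x)\,p$.

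  Now expand the remaining copies of $m$. We claim that~\eqref{eq:E}
  becomes, line by line,
  \[
    \sum_{a_1=bc_1,\ a_n=c_nb'}Z(c_1,a_2,\dots,a_{n-1},c_n)\,bb',
  \]
  where $Z$ is the left side of~\eqref{eq:cut} minus the right side.
  This is just~\eqref{eq:m}, except when the first or last input has
  been altered. By symmetry it suffices to consider the first input,
  which can be altered in two ways.
  \begin{itemize}
  \item If $i=1$, the first term of~\eqref{eq:E} sums over proper
    initial segments $b$ of $xy$. Those containing $x$ cancel against
    $x\,m(y,\dots)$. The others are the proper initial segments of $x$,
    as claimed.
  \item If $j=1$, we first factor $a_1=pq$ and then factor $p$. This is
    a sum over factorizations $a_1=bp'q$ with $p',q$ chords, and so is
    the corresponding term of the claimed expression.
  \end{itemize}
  Since $Z=0$ by Lemma~\ref{lem:cut}, the result follows.
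\end{proof}

\begin{lemma}\label{lem:descending}
  The error $E$ vanishes on every descending word.
\end{lemma}
\begin{proof}
  Let $\mathbf a=(a_1,\dots,a_n)$ be descending. Adjacent entries have
  product zero. The value of $m$ on a subword is a multiple of an
  idempotent, so the terms with two copies of $m$ vanish. Inserting a
  chord of length $4$ between two entries creates an ascent on one side
  or the other. This leaves
  \[
    E(\mathbf a)=t\bigl(m(W,\mathbf a)-m(\mathbf a,W)\bigr)
    +P(a_1,\dots,a_{n-1})\,a_n-P(a_2,\dots,a_n)\,a_1.
  \]
  We have $m(W,\mathbf a)=\sum P(c,\mathbf a)\,b$ and
  $m(\mathbf a,W)=\sum P(\mathbf a,c)\,b$. The sums run over chords $c$
  and basis elements $b$ with $|b|+|c|=4$, subject to $bc\neq0$ and to
  $cb\neq0$ respectively. These two conditions are equivalent, so the
  sums agree by cyclic invariance. By~\eqref{eq:euler}, the last two
  terms vanish unless $n=5$. In that case $a_5=a_1$, and they too
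  cancel by cyclic invariance.
\end{proof}

\begin{lemma}\label{lem:vanish}
  Let $f$ be a normalized Hochschild cocycle on $A$ of arity $n\geq1$.
  If $f$ vanishes on descending words and on words with an ascent, then
  $f=0$.
\end{lemma}
\begin{proof}
  We show that $f(a_1,\dots,a_n)=0$ by induction on $\sum|a_j|$. If
  every $a_j$ has length one, the word is descending or has an ascent.
  Otherwise, write some $a_i$ as a product $xy$ of chords, and
  apply~\eqref{eq:delta} to $(a_1,\dots,x,y,\dots,a_n)$. The two outer
  terms vanish by induction. The term that multiplies $x$ and $y$ is
  $\pm f(a_1,\dots,a_n)$. Every other term has a zero input or retains
  an ascent. Since $\delta f=0$, we are done.
\end{proof}

\begin{theorem}\label{thm:exist}
  Definition~\ref{def:ops} defines a weighted $\Ainf$-algebra $\MAlg$,
  over both $\ZZ$ and $\FF_2$.
\end{theorem}
\begin{proof}
  Write $E=\sum U^dt^wE_{d,w}$, where $E_{d,w}$ is a sum of cochains on
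  $A$. If $E\neq0$, choose $E_{d,w}\neq0$ with $d+w$ minimal.
  Lemma~\ref{lem:bianchi} says that $E\star\mu=\mu\star E$, that is,
  \[
    \delta E=E\star\nu-\nu\star E.
  \]
  Every term of $\nu$ is divisible by $U$ or by $t$, so the coefficient
  of $U^dt^w$ on the right is zero. Thus each component of $E_{d,w}$ is
  a cocycle. By Lemmas~\ref{lem:ascent}, \ref{lem:descending},
  and~\ref{lem:vanish}, it vanishes. This is a contradiction.
\end{proof}

\section{Gradings}\label{sec:gradings}

The grading group $\Gamma=G\times\ZZ$ of~\cite[Section 4]{LOT} is a
subgroup of $\QQ\times\QQ^2\times\ZZ$, with product
\[
  (s;v;k)(s';v';k')=(s+s'+\det(v,v');\,v+v';\,k+k').
\]
All that matters here is that it contains the elements
$\lambda=(1;0;0)$, $\omega=(0;0;1)$, $u=\gamma(U)=(-2;0;1)$, and
$g_i=\gamma(\rho_i)$, where
\begin{align*}
  g_1&=(-\tfrac12;\,\tfrac12,-\tfrac12;\,0),&
  g_2&=(-\tfrac12;\,\tfrac12,\tfrac12;\,0),\\
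  g_3&=(-\tfrac12;\,-\tfrac12,\tfrac12;\,0),&
  g_4&=(-\tfrac32;\,-\tfrac12,-\tfrac12;\,1).
\end{align*}
The relations of $A$ are monomial, so these values define a grading
$\gamma$ on $B$. The degree of a word is the product of the degrees of
its entries.

The elements $\lambda$ and $u$ generate a central copy of $\ZZ^2$, and
$\omega=\lambda^2u$. Call the middle entry of an element of $\Gamma$
its \emph{planar part}. The planar parts $v_i$ of the $g_i$ satisfy
$v_{i+2}=-v_i$ and $\det(v_i,v_{i+1})=\frac12$. Multiplying out gives
\begin{equation}\label{eq:group}
  \gamma(W_i)=u,\qquad
  g_ig_{i-1}g_{i-2}g_{i-3}=\lambda^{-2}u,\qquad
  g_ig_{i-1}g_{i-2}=\lambda^{-2}g_{i-2}g_{i-1}g_i.
\end{equation}

\begin{theorem}\label{thm:graded}
  The weighted algebra $\MAlg$ is $\Gamma$-graded.
\end{theorem}
\begin{proof}
  The curvature $W$ has degree $u=\lambda^{-2}\omega$, as required.
  By~\eqref{eq:m}, it remains to show that the word of a pattern with
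  $n$ leaves, $d$ internal vertices, and $w$ short cycles has the
  central degree $\lambda^{2-n}\omega^{-w}u^d$. We induct on the number
  of edges between internal vertices.

  If all chords of the word have length one, consecutive leaves are
  attached to the same vertex. So the pattern has just one internal
  vertex, and~\eqref{eq:group} applies. Otherwise, cut an edge as in
  Lemma~\ref{lem:cut}. If the graph stays connected, then $(n,w)$
  becomes $(n+2,w-1)$, and both the actual and the asserted degree are
  multiplied by $u=\lambda^{-2}\omega$. If it separates, then $d$, $w$,
  and $n-2$ are additive over the two pieces. The degrees of the words
  multiply, because the piece without the old root has central degree
  by induction.
\end{proof}

The grading leaves very little room for the value of a cochain on a
descending word. From here on, we count $\iota_0$ and $\iota_1$ as
descending words of length $0$.

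\begin{lemma}\label{lem:degree}
  Let $D$ be a descending word of length $\ell$. Suppose that $B$ has a
  non-zero element with the same left idempotent as $D$ and with degree
  $\lambda^ku^h\gamma(D)$, for integers $k,h$. Then
  $\ell\not\equiv2\pmod4$ and $k=2\lfloor(\ell+1)/4\rfloor$.
\end{lemma}
\begin{proof}
  Write $D=(\rho_i,\rho_{i-1},\dots)$, with left idempotent
  $\iota_{i-1}$, and $\ell=4q+r$ with $0\leq r\leq3$. A monomial in
  $\iota_{i-1}B$ has degree $u^j\gamma(c)$, where $c$ is $\iota_{i-1}$
  or a chord of length at most $3$ starting with $\rho_i$ or
  $\rho_{i+2}$. These seven choices of $c$ have the distinct planar
  parts
  \[
    0,\qquad \pm v_i,\qquad \pm(v_i+v_{i+1}),\qquad \pm v_{i+1}.
  \]
  For $r=0,1,2,3$, the planar part of $\gamma(D)$ is $0$, $v_i$,
  $v_i-v_{i+1}$, $-v_{i+1}$ respectively. Hence $r\neq2$, and for
  $r=0,1,3$ the element $c$ is $\iota_{i-1}$, $\rho_i$,
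  $\rho_{i-2}\rho_{i-1}\rho_i$ respectively. By~\eqref{eq:group},
  $\gamma(D)$ equals $\lambda^{-2q}u^q\gamma(c)$ in the first two cases
  and $\lambda^{-2q-2}u^q\gamma(c)$ in the third. Now compare powers of
  $\lambda$.
\end{proof}

\section{Uniqueness of the torus algebra}\label{sec:unique}

\subsection{Deformations and Hochschild cohomology}
We use the standard method of removing the difference between two
structures term by term. To handle arity and weight together, define
the \emph{order} of a term $t^wf_n^w$ to be $n-1+3w$. Orders add under
composition, and each order involves finitely many pairs $(n,w)$. In a
weighted $\Ainf$-structure, $\pi$ has order $1$ and all other terms
have order at least $2$.

Let $g$ be a sum of normalized terms of positive order (of odd arity,
if $R=\ZZ$), and let $f=\Id+g$. Given a structure $\mu$,
equation~\eqref{eq:hom} can be solved uniquely for the target, order
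by order. The solution $f_*\mu$ is again a weighted $\Ainf$-structure,
and $f$ is an isomorphism onto it. This is the usual transport of
structure: $f$ induces an automorphism of the $t$-adically completed
tensor coalgebra, and we conjugate the square-zero coderivation
defined by $\mu$. Equation~\eqref{eq:hom} shows inductively that the
terms other than $\pi$ stay normalized, and that $f_*\mu$ is graded,
or $U$-linear, whenever $f$ and $\mu$ are.

\begin{lemma}\label{lem:step}
  Let $\mu$ and $\mu'$ be graded structures that agree in orders less
  than $e$, where $e\geq2$. Then each difference $\mu_n^w-(\mu')_n^w$
  of order $e$ is a normalized cocycle of degree
  $\lambda^{n-2}\omega^w$. Suppose that each non-zero difference equals
  $\delta g_{n-1}^w$, for a normalized cochain of the same degree, and
  put $g=\sum t^wg_{n-1}^w$. Then $(\Id+g)_*\mu$ is graded and agrees
  with $\mu'$ in orders up to $e$.
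\end{lemma}
\begin{proof}
  The part of $\mu\star\mu-\mu'\star\mu'$ of order $e+1$ is $\delta$ of
  the part of $\mu-\mu'$ of order $e$. This proves the first claim.
  Since $g$ has order $e-1\geq1$, equation~\eqref{eq:hom} gives
  $(\Id+g)_*\mu=\mu-\delta g$ modulo orders greater than $e$.
\end{proof}

If this step can be carried out for every $e$ in turn, then $\mu$ and
$\mu'$ are isomorphic as graded structures. Indeed, the $e$th map is
the identity in orders less than $e-1$, so the infinite composition
converges.

\subsection{A small resolution}
Let $V_n\subset A^{\otimes n}$ be the span of the descending words of
length $n$, so that $V_0=\kk$, and set $V_{-1}=0$. The next lemma comes
from Bardzell's resolution~\cite{Bardzell}; we include a proof that
works over $\ZZ$.

\begin{lemma}\label{lem:resolution}
  Let $f$ be a normalized cocycle on $B$ of arity $n$ and degree $z$.
  \begin{enumerate}
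  \item If $f$ is $U$-linear and vanishes on $V_n$, then $f=\delta g$
    for a normalized, $U$-linear cochain $g$ of degree $z$.
  \item If there are no non-zero $\kk$-bimodule maps $V_n\to B$ of
    degree $z$, and none $V_{n-1}\to B$ of degree $zu$, then
    $f=\delta g$ for a normalized cochain $g$ of degree $z$.
  \end{enumerate}
  For $n=0$, the conclusions mean that $f=0$.
\end{lemma}
\begin{proof}
  The bimodules $K_n=A\otimes V_n\otimes A$ form a subcomplex $K$ of
  the reduced bar resolution of $A$. The differential moves the first
  or last letter of a descending word into the adjacent factor of $A$.
  We check that $K$ also resolves $A$. It splits as a direct sum,
  according to the path in the quiver spelled by a basis element
  $a\otimes D\otimes b$.

  If this path is non-zero in $A$, then $D$ is one of its vertices or
  arrows. The summand is the cellular chain complex of an interval or
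  a point, and contributes that path to $H_0(K)$. Otherwise the path
  contains pairs $\rho_i\rho_{i-1}$, none of which can lie within $a$
  or within $b$. So the summand is zero unless these pairs form a
  single descending run. In that case $D$ is the run with neither,
  either, or both of its end letters removed, and the summand is the
  exact complex $R\to R^2\to R$.

  Thus $K$ and the bar resolution are projective resolutions of $A$ in
  the category of $\Gamma$-graded bimodules, and the inclusion is a
  degree-preserving homotopy equivalence. Applying
  $\operatorname{Hom}(-,B)$ proves (1), since $U$-linear cochains on
  $B$ are the same as cochains on $A$ with values in $B$.

  For (2), tensor $K$ over $R$ with the resolution
  \[
    R[U]\otimes_RR[U]\xrightarrow{\ U\otimes1-1\otimes U\ }R[U]\otimes_RR[U]
  \]
  of $R[U]$. All terms are free over $R$, so the result is a graded
  projective bimodule resolution of $B$. Its $n$th term is
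  $B\otimes(V_n\oplus V_{n-1})\otimes B$, with the degrees in $V_{n-1}$
  multiplied by $u$. By hypothesis this term has no non-zero maps to
  $B$ of degree $z$, so the Hochschild cohomology of $B$ vanishes in
  arity $n$ and degree $z$.
\end{proof}

\begin{proposition}\label{prop:nomaps}
  Let $n,w\geq0$ and $z=\lambda^{n-2}\omega^w$.
  \begin{enumerate}
  \item Every $\kk$-bimodule map $V_n\to B$ of degree $z$ is zero,
    unless $(n,w)$ is $(4,0)$ or $(0,1)$.
  \item If $w\geq1$, every $\kk$-bimodule map $V_{n-1}\to B$ of degree
    $zu$ is zero.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Since $z=\lambda^{n-2+2w}u^w$, we can apply Lemma~\ref{lem:degree}
  with $k=n-2+2w$. A non-zero map as in (1) forces $n$ to be even and
  not $2$ modulo $4$. So $n=4q$ and $4q-2+2w=2q$, which says that
  $q+w=1$. A non-zero map as in (2) requires $n\geq1$ and
  $n-2+2w=2\lfloor n/4\rfloor$. This is impossible, as the left side is
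  at least $n$.
\end{proof}

\subsection{Uniqueness of \texorpdfstring{$\UAlg$}{the unweighted algebra}}

\begin{theorem}\label{thm:unique0}
  The algebra $\UAlg$ is, up to isomorphism, the only $\Gamma$-graded,
  $U$-linear $\Ainf$-structure on $A[U]$ with
  \begin{equation}\label{eq:mu4}
    \mu_4(\rho_4,\rho_3,\rho_2,\rho_1)=U\iota_1,\qquad
    \mu_4(\rho_3,\rho_2,\rho_1,\rho_4)=U\iota_0.
  \end{equation}
\end{theorem}
\begin{proof}
  By Theorems~\ref{thm:exist} and~\ref{thm:graded}, $\UAlg$ is a graded
  $\Ainf$-structure, and the one-vertex patterns give~\eqref{eq:mu4}.
  Let $\mu$ be another such structure. We apply Lemma~\ref{lem:step} in
  arities $n=3,4,\dots$, with target $\UAlg$. For $n\neq4$, the
  difference vanishes on $V_n$ by Proposition~\ref{prop:nomaps}, so
  Lemma~\ref{lem:resolution}(1) supplies the required $g$.

  The step $n=3$, which is needed only over $\FF_2$,
  preserves~\eqref{eq:mu4}. Indeed, by~\eqref{eq:hom}, each term by
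  which it changes $\mu_4$ on a descending word involves $g$ on a
  descending pair or $\mu_3$ on a descending triple. These vanish, by
  Lemma~\ref{lem:degree} and Proposition~\ref{prop:nomaps}
  respectively.

  It remains to treat the difference $f$ in arity $4$. Put
  $D_i=(\rho_i,\rho_{i-1},\rho_{i-2},\rho_{i-3})$. The element $f(D_i)$
  lies in $\iota_{i-1}B$ and has degree $u$, so
  \[
    f(D_i)=\alpha_iU\iota_{i-1}+\beta_iW_i+\beta_i'W_{i+2}
  \]
  with coefficients in $R$. The cocycle condition gives
  $\rho_{i+1}f(D_i)=f(D_{i+1})\rho_{i+1}$, whence
  $\alpha_i=\alpha_{i+1}$ and $\beta_i'=\beta_{i+1}$. By~\eqref{eq:mu4},
  $\alpha_4=0$, so all the $\alpha_i$ vanish. Define a normalized,
  $U$-linear cochain $g$ by
  \[
    g(\rho_i,\rho_{i-1},\rho_{i-2})=\beta_i'\,\rho_{i-2}\rho_{i-1}\rho_i,
  \]
  and by zero on all other words. It has degree $\lambda^2$,
  by~\eqref{eq:group}, and
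  $\delta g(D_i)=\beta_{i-1}'W_i+\beta_i'W_{i+2}=f(D_i)$. Now
  Lemma~\ref{lem:resolution}(1) applies to $f-\delta g$, so $f$ is a
  coboundary of the required kind.
\end{proof}

\subsection{Uniqueness of \texorpdfstring{$\MAlg$}{the weighted algebra}}
As in~\cite{LOT}, the operations of positive weight in the next
theorem are not assumed to be $U$-linear.

\begin{theorem}\label{thm:unique}
  The algebra $\MAlg$ is, up to isomorphism, the only $\Gamma$-graded
  weighted deformation of $\UAlg$ with $\mu_0^1=W$. The isomorphism can
  be chosen to be the identity in weight zero.
\end{theorem}
\begin{proof}
  By Theorems~\ref{thm:exist} and~\ref{thm:graded}, $\MAlg$ is such a
  deformation. Any other one differs from it only in components with
  $w\geq1$ and $(n,w)\neq(0,1)$; these have order at least $3$. By
  Proposition~\ref{prop:nomaps} and Lemma~\ref{lem:resolution}(2), the
  differences of lowest order are coboundaries, so
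  Lemma~\ref{lem:step} removes them. The map used is the identity
  modulo $t$, and it changes no operation of order less than $3$. It
  therefore preserves both the weight-zero part and $\mu_0^1$, and the
  step can be repeated in every order.
\end{proof}

\begin{remark}
  The refined grading of~\cite[Section 4.3]{LOT} replaces $\gamma(a)$,
  for $a\in\iota_iB\iota_j$, by $\psi_i\gamma(a)\psi_j^{-1}$, where
  $\psi_0=1$ and $\psi_1=g_1$. This does not change which cochains have
  a given central degree. So Theorems~\ref{thm:unique0}
  and~\ref{thm:unique} hold for the refined grading as well. That is
  the form of uniqueness used in~\cite[Section 6]{LOT} to compare
  $\UAlg$ with the wrapped Fukaya category.
\end{remark}

\begin{thebibliography}{LOT23}

\bibitem[Bar97]{Bardzell}
M.~J. Bardzell, \emph{The alternating syzygy behavior of monomial
algebras}, J. Algebra \textbf{188} (1997), 69--89.

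\bibitem[BW20]{BW}
S.~Barmeier and Z.~Wang, \emph{Deformations of path algebras of quivers
with relations}, arXiv:2002.10001.

\bibitem[Ber78]{Bergman}
G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math.
\textbf{29} (1978), 178--218.

\bibitem[Boc16]{Bocklandt}
R.~Bocklandt, \emph{Noncommutative mirror symmetry for punctured
surfaces}, with an appendix by M.~Abouzaid, Trans. Amer. Math. Soc.
\textbf{368} (2016), 429--469.

\bibitem[BK23]{BK}
R.~Bocklandt and J.~van de Kreeke, \emph{Deformations of gentle
$A_\infty$-algebras}, arXiv:2304.10223.

\bibitem[DT24]{DT}
V.~Dotsenko and P.~Tamaroff, \emph{Tangent complexes and the Diamond
Lemma}, Bull. Math. Sci. \textbf{14} (2024).

\bibitem[Ger63]{Gerstenhaber}
M.~Gerstenhaber, \emph{The cohomology structure of an associative
ring}, Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem[HKK17]{HKK}
F.~Haiden, L.~Katzarkov, and M.~Kontsevich, \emph{Flat surfaces and
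stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{126} (2017), 247--318.

\bibitem[LOT21]{LOT}
R.~Lipshitz, P.~Ozsv\'ath, and D.~P. Thurston, \emph{A bordered
$\mathit{HF}^-$ algebra for the torus}, arXiv:2108.12488.

\bibitem[LOT23]{LOTmod}
R.~Lipshitz, P.~Ozsv\'ath, and D.~P. Thurston, \emph{Bordered
$\mathit{HF}^-$ for three-manifolds with torus boundary},
arXiv:2305.07754.

\bibitem[OS23]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Planar graphs deformations of
bordered knot algebras}, arXiv:2311.07503.

\bibitem[Tut68]{Tutte}
W.~T. Tutte, \emph{On the enumeration of planar maps}, Bull. Amer.
Math. Soc. \textbf{74} (1968), 64--74.

\end{thebibliography}
\end{document}
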